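# Shuffling Is Enough: Nearly Root-$n$ Confidence Intervals After Any Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** After clustering a dataset, analysts want to know how far apart the clusters really are. The established ways to answer this question validly either condition on the output of the algorithm or perturb the clustering with external noise. In this paper, we show that neither is necessary in the Gaussian model with known noise level. It suffices that the algorithm ignore the order of the observations, and shuffling the rows always achieves this.

We construct confidence intervals for differences between cluster means that treat the algorithm as a black box and hold simultaneously at every merge of a dendrogram. They are valid in finite samples for arbitrary means. In fixed dimension with bounded means, they are longer than the naive intervals that ignore selection by only a polylogarithmic factor. In dimension $p$ with means of bounded rank, they lose a further factor $\sqrt p$, which is unavoidable for a black-box method. By contrast, we prove that exact conditional intervals for the last merge of Ward's method on the line do not shrink at all as $n\to\infty$.

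## 1 Introduction

Hierarchical clustering returns a dendrogram whether or not the data contain any groups. Each merge therefore raises a question: do the two clusters differ, and by how much? The difference between their sample means is a poor guide, because the algorithm chose the clusters to make it large. If $n$ standard normal observations are split at zero, the two sample means differ by about $1.6$ however large $n$ is, although the true difference is zero.

Gao et al. (2024) correct for this *double dipping* by conditioning on the clusters. Conditioning can leave little information for inference. To recover power, Wu et al. (2025) replace each greedy merge by a random one, and so draw inferences about a perturbed dendrogram. This leaves a basic question open. Can we keep the clusters that the algorithm actually produced, and still measure their differences about as precisely as if they had been fixed in advance?

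In this paper, we show that we can. Our method uses a single property of the algorithm: reordering the observations only reorders the output. For such an algorithm, we may pretend that the unknown means were assigned to the rows by a uniformly random permutation. This is a Bayesian model, in which selection based on the data needs no correction. Its likelihood is a permanent, which we bound by a mixture likelihood. The resulting p-value is explicit. We move the two clusters together or apart and record how well a Gaussian mixture fits the moved data. The clustering algorithm is never rerun.

### 1.1 Related work and contributions

Conditional tests (Fithian et al., 2014) are available for hierarchical clustering (Gao et al., 2024), $k$-means (Chen and Witten, 2023) and single features (Chen and Gao, 2025). Under the stronger null hypothesis that all tested observations share one mean, they extend to unknown variance (Yun and Barber, 2023) and unknown covariance (Chen and Gao, 2026). The main alternative is to randomize, either in the algorithm (Wu et al., 2025) or in the data (Rasines and Young, 2023; Neufeld et al., 2024; Leiner et al., 2025). Neufeld et al. (2026) review both approaches. We know of no earlier intervals that provably shrink with $n$ for the clusters of an arbitrary unperturbed algorithm.

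It is classical that Bayesian inference is immune to selection (Dawid, 1994), and Efron (2011) used this fact to correct selection bias by empirical Bayes. Woody et al. (2022), Ignatiadis and Wager (2022) and Hoff and Tokdar (2025) give related intervals, either for specified selection rules or under independent random means. The random-permutation view of fixed means comes from compound decision theory (Robbins, 1951; Greenshtein and Ritov, 2009). Closest to us in spirit, Weinstein (2021) uses it to identify oracle rules for data-dependent targets. Han and Niles-Weed (2024) and Liang and Han (2025) compare permutation mixtures with product mixtures and deduce regret bounds.

We borrow several tools. Moving the clusters is the perturbation of Gao et al. (2024). Dividing a maximized likelihood by a fixed density is the device of universal inference (Wasserman et al., 2020). Bounds like our Lemma 1 appear in Huber and Law (2008), and permanents enter the profile likelihood in Anari et al. (2021). Our length analysis adapts ideas of Ghosal and van der Vaart (2001), Jiang and Zhang (2009) and Saha and Guntuboyina (2020).

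Our contributions and the outline of the paper are as follows.

- Section 2 describes the model and the symmetry we need.
- Section 3 contains the main results. Theorem 1 gives finite-sample simultaneous coverage after any clustering, and Theorem 2 shows that the intervals have nearly parametric length. Theorem 3 gives intervals that need no assumption on the means and still shrink on clustered data when $p$ is almost as large as $n$.
- Section 4 estimates the number of clusters, with control of both overestimation and underestimation.
- Section 5 gives lower bounds. Exact conditional intervals are as long as the selection bias (Theorem 4), and neither the symmetry nor the factor $\sqrt p$ can be removed (Proposition 1).
- Section 6 concludes. Appendix A contains the proofs, and Appendix B treats an unknown covariance with a known lower bound.

## 2 Equivariant clustering

Let $X\in\mathbb R^{n\times p}$, $n\ge2$, have independent rows
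$$X_i\sim\mathcal N_p(\mu_i,I_p),\qquad i=1,\dots,n,\tag{1}$$
where the matrix $\mu$ of means is fixed and unknown. Any known covariance reduces to (1) by whitening. We write $\varphi$ for the standard normal density and $\|\cdot\|$ for the Euclidean norm.

A *contrast* is a matrix $W=\nu v^\top$, where $\nu\in\mathbb R^n$ is nonzero and $v\in\mathbb R^p$ is a unit vector. Its target and its naive estimate are
$$\theta(W)=\nu^\top\mu v,\qquad \hat\theta(W)=\nu^\top Xv .$$
For a merge of clusters $C_1$ and $C_2$, we take $\nu=1_{C_1}/|C_1|-1_{C_2}/|C_2|$. Then $\theta(W)=(\bar\mu_{C_1}-\bar\mu_{C_2})^\top v$, where $\bar\mu_C$ is the average of the $\mu_i$ over $C$. The direction $v$ may be a selected feature or the direction of $\bar X_{C_1}-\bar X_{C_2}$. The null hypotheses of Gao et al. (2024) and Wu et al. (2025) both imply $\theta(W)=0$. If $W$ were fixed in advance, the usual interval would have length of order $\|\nu\|=(1/|C_1|+1/|C_2|)^{1/2}$.

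A *selection rule* is a measurable, possibly randomized, map from $X$ to a list of contrasts $(W_1,\dots,W_N)$. It is *equivariant* if, for every data matrix $x$ and permutation matrix $\Pi$, its output on $\Pi x$ has the law of $(\Pi W_1,\dots,\Pi W_N)$, where $(W_1,\dots,W_N)$ is its output on $x$.

Every rule becomes equivariant if we shuffle the rows uniformly, apply the rule, and undo the shuffle. For the usual linkages, this leaves the dendrogram unchanged unless there are ties. The rule may include dimension reduction, tuning and visual inspection of the shuffled data. It may not use side information attached to the individual rows.

## 3 Inference without conditioning: should we merge?

### 3.1 Preliminaries

Throughout, let $\epsilon=(2+\log n)/n$. The permanent of an $n\times n$ matrix is $\operatorname{per}B=\sum_{\sigma}\prod_iB_{i\sigma(i)}$, where the sum is over permutations.

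**Lemma 1.** *If $0\le B_{ij}\le M_i$ for all $i,j$, then*
$$\frac{\operatorname{per}B}{n!}\le\prod_{i=1}^n\Big(\frac1n\sum_{j=1}^nB_{ij}+\epsilon M_i\Big).$$

The next lemma is where the algorithm drops out. It does not require normality.

**Lemma 2.** *Let $\{\pi_\vartheta:\vartheta\in\Theta\}$ be positive densities, and let $X_i\sim\pi_{\mu_i}$ be independent, with $\mu_i\in\Theta$. Let $h_1,\dots,h_n$ be positive functions on $\Theta$ chosen from the data equivariantly, so that permuting the observations permutes the list $(h_i)$ in law. Suppose that $M_i=\sup_{\vartheta\in\Theta}\pi_\vartheta(X_i)h_i(\vartheta)$ is finite. Then every joint probability density $q$ that is symmetric in the observations satisfies*
$$\mathbb E\left[\frac{q(X)\prod_ih_i(\mu_i)}{\prod_i\big\{\frac1n\sum_j\pi_{\mu_j}(X_i)h_i(\mu_j)+\epsilon M_i\big\}}\right]\le1 .$$

The numerator depends on which mean belongs to which observation. The denominator depends on the means only through their empirical distribution.

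### 3.2 Constructing a valid p-value

Fix $d\in\{1,\dots,p\}$, an upper bound on the rank of $\mu$. The choice $d=p$ assumes nothing. If there are at most $K\le p$ true clusters, we may take $d=K$.

For a $d$-dimensional subspace $V$ with orthogonal projection $P_V$, and a probability measure $G$ on $V$, define
$$F_{V,G}(y)=\int\varphi(y-\vartheta)\,G(d\vartheta)+\epsilon\,\varphi(y-P_Vy),\qquad \mathcal L_d(Y)=\sup_{V,G}\prod_{i=1}^nF_{V,G}(Y_i).$$
Thus $\mathcal L_d$ is a regularized nonparametric maximum likelihood. We compare it with the marginal likelihood of a Bayesian mixture,
$$q(x)=\sum_{k\ge1}2^{-k}\,\mathbb E\prod_{i=1}^n\sum_{j=1}^k\omega_j\varphi(x_i-\vartheta_j).$$
Here $\omega$ is uniform on the simplex and the $\vartheta_j$ are independent $\mathcal N_p(0,I_p)$ vectors, independent of $\omega$.

For the hypothesis $\theta(W)=\theta_0$, our p-value is
$$\mathbf P(\theta_0;W)=2\inf_{\lambda}\ \exp\Big\{\lambda\big(\hat\theta(W)-\theta_0\big)+\frac{\lambda^2\|\nu\|^2}2\Big\}\,\frac{\mathcal L_d(X+\lambda W)}{q(X)},\tag{2}$$
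where $\lambda$ ranges over the nonzero rationals. Without the last ratio, (2) is the Chernoff bound on the naive p-value. The ratio is the correction for selection.

The set $I_{d,\alpha}(W)=\{\theta_0:\mathbf P(\theta_0;W)\ge\alpha\}$ is the interval
$$I_{d,\alpha}(W)=\Big[\sup_{\lambda<0}U_\lambda,\ \inf_{\lambda>0}U_\lambda\Big],\qquad U_\lambda=\hat\theta(W)+\frac{\lambda\|\nu\|^2}2+\frac1\lambda\log\frac{2\mathcal L_d(X+\lambda W)}{\alpha\,q(X)} .\tag{3}$$

**Theorem 1.** *Assume (1) and $\operatorname{rank}(\mu)\le d$. For every equivariant selection rule and every $\alpha\in(0,1)$,*
$$\mathbb P\big(\theta(W_t)\in I_{d,\alpha/N}(W_t)\text{ for all }t=1,\dots,N\big)\ge1-\alpha .$$

Taking $N=n-1$ covers every merge of a dendrogram, and taking $N=(n-1)p$ covers every feature at every merge. In particular, rejecting the merges whose intervals exclude zero controls the family-wise error rate.

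The theorem holds for any symmetric density $q$. Replacing $\mathcal L_d$ by an upper bound, replacing $q(X)$ by a lower bound, or trying only some values of $\lambda$ enlarges the interval and so preserves coverage. When $d=p$, computing $\log\mathcal L_d$ is a concave maximization over $G$.

### 3.3 How long are the intervals?

We write $|I|$ for the length of an interval and $C_d$ for constants that depend only on $d$.

**Theorem 2.** *Assume (1), $\operatorname{rank}(\mu)\le d$ and $\max_i\|\mu_i\|\le R$. Fix $\delta\in(0,1)$ and let*
$$L=1+R^2+\log(np/\delta).$$
*With probability at least $1-\delta$, simultaneously for all contrasts $W=\nu v^\top$ and all $\alpha\in(0,1)$,*
$$|I_{d,\alpha}(W)|\le C_d\,\|\nu\|\,L^{5/2}\big\{pL^{3d+2}+\log(2/\alpha)\big\}^{1/2}.$$
*In particular, $|I_{d,\alpha}(W)|\le C_d\|\nu\|\sqrt p\,L^{2d+3}$ whenever $\alpha\ge\delta$.*

The procedure does not need to know $R$. For fixed $p$ and bounded means, every merge receives an interval of length
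$$O_{\mathbb P}\Big\{\big(1/|C_1|+1/|C_2|\big)^{1/2}(\log n)^{2p+3}\Big\}.$$
This requires no separation between the true means, no accuracy of the clustering and no stability of the algorithm.

**Remark 1.** The coverage in Theorem 1 is unconditional. Suppose we replace $\alpha$ by $\alpha n^{-10}$, which does not change the order of the bound above. By Markov's inequality, the coverage conditional on the entire merge history is then at least $1-\alpha$, except for a set of histories of total probability at most $n^{-10}$.

### 3.4 Removing the rank assumption

When $p$ is large, Theorem 2 calls for a small $d$, and we would rather not depend on that choice for validity. We therefore estimate the distance from $\mu$ to the matrices of rank $d<p$.

Let $\widetilde Z$ be an independent $n\times p$ standard Gaussian matrix, which is not used in the clustering. Let $\widehat V$ be the span of the top $d$ right singular vectors of $X+\widetilde Z$. With $n'=n(p-d)$ and $x=\log(2/\alpha)$, set
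$$Q=\tfrac12\big\|(X-\widetilde Z)(I_p-P_{\widehat V})\big\|_F^2,\qquad \hat r^2=4\big(Q-n'+2\sqrt{n'x}+4x\big)_+ .$$
Writing $\gamma(r)=\alpha^2e^{-r^2}/4$, define
$$I^*(W)=I_{d,\gamma(\hat r)/N}(W)+\big[-\hat r\|\nu\|,\ \hat r\|\nu\|\big].$$

**Theorem 3.** *Assume (1).*

*(i) For every $\mu\in\mathbb R^{n\times p}$ and every equivariant rule, the intervals $I^*(W_t)$ cover all the $\theta(W_t)$ with probability at least $1-\alpha$.*

*(ii) Under the assumptions of Theorem 2, if $\delta\le\alpha/N$, then with probability at least $1-2\delta$ every contrast satisfies*
$$|I^*(W)|\le C_d\|\nu\|\,(p+\sqrt{np})^{1/2}L^{2d+3}.$$

For clusters of size proportional to $n$ and $p\le n$, the bound is $(p/n)^{1/4}$ up to logarithmic factors.

## 4 Using the intervals to choose the number of clusters

Run any agglomerative algorithm on the shuffled rows. Let $W_t=\nu_tv_t^\top$ be the contrast of merge $t$, with $v_t$ the direction of $X^\top\nu_t$. Set $\widehat K=n-t+1$ for the first $t$ with $0\notin I_{d,\alpha/(n-1)}(W_t)$, and set $\widehat K=1$ if there is no such $t$.

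Suppose $\mu$ has $K^*$ distinct rows. As in Wu et al. (2025), let $\mathcal T$ be the event that the first $n-K^*$ merges stay within true clusters. Those authors bound the probability of overestimation on $\mathcal T$. We can bound both errors.

**Corollary 1.** *If $\operatorname{rank}(\mu)\le d$, then $\mathbb P(\{\widehat K>K^*\}\cap\mathcal T)\le\alpha$. Suppose also that the assumptions of Theorem 2 hold with $\delta\le\alpha/n$, and that each true cluster has at least $n_{\min}$ members. If the distinct means are at least $C_dL^{2d+3}\sqrt{p/n_{\min}}$ apart, for a sufficiently large $C_d$, then*
$$\mathbb P(\{\widehat K\ne K^*\}\cap\mathcal T)\le\alpha+2\delta .$$

## 5 Lower bounds

### 5.1 What does exact conditioning cost?

Let $S=S(X)$ be a deterministic selection with finitely many values, and let $W_s=\nu_sv_s^\top$ be the fixed contrast reported when $S=s$. Call an interval $J=J(X)$ *exactly conditional* if
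$$\mathbb P_\mu\big(\theta(W_s)\in J\mid S=s\big)=1-\alpha$$
for all $\mu\in\mathbb R^{n\times p}$ and all $s$ of positive probability. Intervals obtained from the truncated Gaussian pivot have this property.

Such intervals are known to behave badly near the boundary of the selection event (Kivaranovic and Leeb, 2021; Dzemski et al., 2025; Hoff and Tokdar, 2025). Lower bounds for variable selection appear in arXiv:2612.41785. The next result shows that the poor behavior is typical whenever the selection bias is large.

**Theorem 4.** *Assume (1). Suppose that for each $s$, almost every line parallel to $W_s$ meets $\{S=s\}$ in an interval, possibly empty. Then every exactly conditional interval satisfies, for every $\mu$,*
$$\mathbb P\Big(|J|\ge\tfrac13\big\{|\hat\theta(W_S)-\theta(W_S)|-\|\nu_S\|\sqrt{2\log(2/\alpha)}\big\}\Big)\ge1-4\alpha .$$

**Corollary 2.** *Let $p=1$ and $\max_i|\mu_i|\le R$ for a fixed $R$. Let $S$ record the lower and the upper cluster in the last merge of Ward's method, with or without the earlier merges. Every exactly conditional interval for the difference between their means satisfies*
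$$\liminf_{n\to\infty}\mathbb P\big(|J|\ge\varphi(R)/4\big)\ge1-4\alpha .$$
*For the same target, $|I_{1,\alpha}(W_S)|=O_{\mathbb P}(n^{-1/2}\log^6n)$.*

The lower bound holds even when the data contain two real clusters at a fixed distance.

### 5.2 Can the assumptions be weakened?

Consider any *black-box* interval $J(X,W)$, meaning one that sees the data and the selected contrast but not the rule.

**Proposition 1.** *(i) Let $p=1$. Suppose $J$ has coverage $1-\alpha$ for all $\mu\in\{-1,1\}^n$ and all rules, equivariant or not. Then for some such $\mu$ and some rule with $\|\nu\|=n^{-1/2}$, we have $|J|\ge c$ with probability at least $1-2\alpha-o(1)$ as $n\to\infty$. Here $c>0$ is an absolute constant.*

*(ii) Let $p\le n$. Suppose $J$ has coverage $1-\alpha$ for all equivariant rules and all $\mu$ with equal rows. Then for some such $\mu$ with $\|\mu_i\|\le2$ and some equivariant rule, we have $|J|\ge\|\nu\|\sqrt p/2$ with probability at least $1-2\alpha-o(1)$ as $p\to\infty$.*

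Thus equivariance is what makes shrinking black-box intervals possible. For fixed $d$ and $R$, and with $v$ allowed to depend on the data, Theorem 2 is optimal up to logarithmic factors.

## 6 Conclusion

A clustering algorithm can overfit the data arbitrarily badly. If it treats the observations symmetrically, however, the resulting bias can be estimated at a nearly parametric rate without knowing the algorithm. This gives valid and short intervals for the dendrogram that was actually computed.

Our results are theoretical, and we report no numerical experiments. The power of the logarithm in Theorem 2 grows with $d$, and the optimization over subspaces is not convex when $d<p$. Conditional and randomized tests may well be preferable in small samples, and some of them allow a fully unknown covariance for their stronger null hypothesis.

Several questions remain. We do not know whether the rate $(p/n)^{1/4}$ in Theorem 3 can be improved, or whether Theorem 4 extends to conservative conditional intervals. Lemma 2 applies to other known families, such as Poisson counts, but we have analyzed length only under normality.

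## Appendix A Proofs

### A.1 Proof of Lemma 1

By scaling the rows, we may assume that $M_i=1$. Let $A$ have independent Bernoulli$(B_{ij})$ entries, so that $\mathbb E\operatorname{per}A=\operatorname{per}B$. Bregman's (1973) theorem states that a 0–1 matrix with positive row sums $r_i$ has permanent at most $\prod_i(r_i!)^{1/r_i}$.

For $1\le r\le n$, we have $r!\le e\sqrt r\,(r/e)^r$. Put $u=(1+\frac12\log r)/r\in(0,1]$. Then
$$e\,(r!)^{1/r}\le re^u\le r(1+2u)\le r+n\epsilon .$$
Hence $\operatorname{per}A\le e^{-n}\prod_i(r_i+n\epsilon)$, which also holds if some row sum is zero. Take expectations, using the independence of the rows, and divide by $n!\ge(n/e)^n$. ∎

### A.2 Proof of Lemma 2

For data $x$, put $B_{ij}=\pi_{\mu_j}(x_i)h_i(\mu_j)$ and let $D$ be the denominator in the lemma. The density of $X$ is $\prod_i\pi_{\mu_i}(x_i)$, so the expectation equals
$$\int q(x)\,\mathbb E\Big[\frac{\prod_iB_{ii}}D\ \Big|\ X=x\Big]dx .$$
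Substitute $\Pi x$ for $x$. This leaves $q$ and the dominating product measure unchanged. By equivariance, it permutes the rows of $B$ and the entries of $(M_i)$ in law, and $D$ is invariant under that operation. Averaging over all $\Pi$ shows that the integral equals
$$\int q(x)\,\mathbb E\Big[\frac{\operatorname{per}B}{n!\,D}\ \Big|\ X=x\Big]dx .$$
By Lemma 1, this is at most $\int q=1$. ∎

### A.3 Proof of Theorem 1

By a union bound, it suffices to treat one contrast $W=\nu v^\top$ at level $\alpha$. Let $V_0$ be a $d$-dimensional subspace containing the $\mu_i$, and let $G_\mu$ be their empirical distribution.

Let $\lambda=\lambda(X,W)>0$ be measurable and invariant under simultaneous row permutations of $X$ and $W$. Apply Lemma 2 with $\Theta=V_0$, $\pi_\vartheta=\varphi(\cdot-\vartheta)$ and
$$h_i(\vartheta)=\frac{\varphi(X_i+\lambda\nu_iv-\vartheta)}{\varphi(X_i-\vartheta)} .$$
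The denominator in Lemma 2 is $\prod_iF_{V_0,G_\mu}(X_i+\lambda\nu_iv)\le\mathcal L_d(X+\lambda W)$. Also,
$$\prod_ih_i(\mu_i)=\exp\big\{\lambda(\theta(W)-\hat\theta(W))-\lambda^2\|\nu\|^2/2\big\}.$$
By the definition of $U_\lambda$, the lemma gives $\mathbb E\exp\{\lambda(\theta(W)-U_\lambda)\}\le\alpha/2$. Therefore $\mathbb P(\theta(W)>U_\lambda)\le\alpha/2$.

Now enumerate the positive rationals, and let $\lambda_j$ be the first minimizer of $U_\lambda$ among the first $j$ of them. Each $\lambda_j$ is measurable and invariant. The events $\{\theta(W)>U_{\lambda_j}\}$ increase to $\{\theta(W)>\inf_{\lambda>0}U_\lambda\}$, so the latter has probability at most $\alpha/2$. The lower endpoint is handled in the same way, with $\lambda<0$. ∎

### A.4 Proof of Theorem 2

We first work in dimension $m=\min(p,3d+1)$, and then reduce the general case to this one. Constants $C,C',\dots$ depend only on $d$ and may change from line to line. We often use $L\ge1$, $np/\delta\le e^L$ and $R\le\sqrt L$.

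For a probability measure $G$ on $\mathbb R^m$, write
$$\kappa=(2\pi)^{-m/2},\qquad f_G=G*\varphi,\qquad F_G=f_G+\epsilon\kappa,\qquad s_G=\nabla\log F_G .$$
Since $1/n\le\epsilon\le2$, we have $\kappa/n\le F_G\le3\kappa$. Let $\mathcal B=[-b,b]^m$ with $b=C_0\sqrt L$, where $C_0\ge2$ depends only on $d$ and is large enough that
$$2\kappa\int_{\mathcal B^c}e^{-\|y\|^2/16}\,dy\le\frac1n .\tag{4}$$

**Lemma 3.** *For every $G$, we have $\|s_G\|\le\sqrt{2L}$ and $-(1+2L)I\preceq\nabla^2\log F_G\preceq2L\,I$.*

*Proof.* The function $te^{-t/2}$ decreases for $t\ge2$, and $e^{-L}\le\epsilon$. Hence $te^{-t/2}\le2L(e^{-t/2}+\epsilon)$ for all $t\ge0$. This gives
$$\int\|y-\vartheta\|^2\varphi(y-\vartheta)\,G(d\vartheta)\le2L\,F_G(y).$$
The Cauchy–Schwarz inequality now bounds $s_G$. The same display gives $-I\preceq\nabla^2F_G/F_G\preceq2L\,I$. Finally, $\nabla^2\log F_G=\nabla^2F_G/F_G-s_Gs_G^\top$. ∎

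**Lemma 4.** *There is a number $A_0=CL^5\ge8L$ such that, for all $G$ and $H$,*
$$\int_{\mathcal B}\sqrt{F_GF_H}\,\|s_G-s_H\|^2\le A_0\Big\{\int_{\mathcal B}\big(\sqrt{F_G}-\sqrt{F_H}\big)^2+\frac1n\Big\}.$$

*Proof.* Put $g=F_G-F_H$ and $\bar F=\max(F_G,F_H)$. We have
$$s_G-s_H=\frac{\nabla g-g\,s_H}{F_G}=\frac{\nabla g-g\,s_G}{F_H}.$$
Using the larger denominator and Lemma 3,
$$\sqrt{F_GF_H}\,\|s_G-s_H\|^2\le\frac{2\|\nabla g\|^2+4Lg^2}{\bar F}.$$
Also $g^2/\bar F\le4(\sqrt{F_G}-\sqrt{F_H})^2$. It therefore suffices to show that, for each coordinate $j$,
$$\int_{\mathcal B}\frac{(\partial_jg)^2}{\bar F}\le CL^5\Big\{\int_{\mathcal B}\frac{g^2}{\bar F}+\frac1n\Big\}.\tag{5}$$

Cut each segment of $\mathcal B$ parallel to axis $j$ into intervals $J$ of equal length, between $L^{-1/2}/2$ and $L^{-1/2}$. By Lemma 3, $\bar F$ varies by a factor of at most $e^{\sqrt2}$ on each $J$.

Fourier inversion gives $|\partial_j^kg|\le2\kappa\,\mathbb E|Z|^k\le2\kappa k^{k/2}$ for $k\ge1$, where $Z$ is standard normal. Given any $C'$, we can thus choose $k\le CL$ so that the Taylor polynomial $P$ of $g$ on $J$, of degree $k$, satisfies
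$$|g-P|+|\partial_jg-P'|\le\kappa e^{-C'L}\quad\text{on }J.$$
The $L^2$ Markov inequality (Hille et al., 1937) states that $\|P'\|_{L^2(J)}\le Ck^2|J|^{-1}\|P\|_{L^2(J)}$ for polynomials of degree $k$. Hence
$$\int_J(\partial_jg)^2\le CL^5\Big\{\int_Jg^2+|J|\kappa^2e^{-2C'L}\Big\}.$$
Divide by $\min_J\bar F\ge\kappa/n$, sum over $J$, and integrate over the other coordinates. This gives (5) once $C'$ is large enough that $n|\mathcal B|e^{-2C'L}\le1/n$. ∎

**Lemma 5.** *There is a set $\mathcal N$ of probability measures, with $\log|\mathcal N|\le CL^{m+1}$, such that every $G$ has some $H\in\mathcal N$ with $F_G\le(1+1/n)F_H$ on $\mathcal B'=[-b-1,b+1]^m$.*

*Proof.* Let $\eta=1/(4n^2)$. If $\vartheta$ is at distance at least $C\sqrt L$ from $\mathcal B'$, then $e^{-\|y-\vartheta\|^2/2}\le\eta$ on $\mathcal B'$. For all other $\vartheta$, we have $\|y-\vartheta\|^2\le C'L$ on $\mathcal B'$. Taylor expansion of the exponential then approximates $e^{-\|y-\vartheta\|^2/2}$ within $\eta$ by a polynomial in $y$ of degree at most $C''L$.

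Integrating in $\vartheta$, each $f_G/\kappa$ is uniformly within $\eta$ of such a polynomial on $\mathcal B'$. These polynomials lie in the sup-norm ball of radius $2$ in a space of dimension $D\le CL^m$. That ball is covered by $(1+4/\eta)^D$ balls of radius $\eta$. Choose one measure $H$ for each small ball that is used. Every $G$ then has an $H$ with $|f_G-f_H|\le4\eta\kappa\le F_H/n$ on $\mathcal B'$. ∎

Now let $Y_i\sim\mathcal N_m(a_i,I_m)$ be independent, with $\|a_i\|\le R$. Write $f_0,F_0,s_0$ for $f_G,F_G,s_G$ when $G$ is the empirical distribution of the $a_i$. Set $A=L+A_0$ and define
$$\Psi_G(y)=\sup_{u\in\mathbb R^m}\big\{\log F_G(y+u)-\langle u,s_0(y)\rangle-A\|u\|^2\big\}-\log f_0(y),$$
$$\Gamma(Y)=\sup_G\sum_{i=1}^n\Psi_G(Y_i).$$
By Lemma 3 and $A\ge2\sqrt{2L}$, no $u$ with $\|u\|>1$ improves on $u=0$. So we may restrict the supremum to $\|u\|\le1$. Since $\|\nabla\log f_0(y)\|\le\|y\|+R$, it follows that every $\Psi_G$ is $C(L+\rho)$-Lipschitz on the ball $\{\|y\|\le\rho\}$.

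**Lemma 6.** $\mathbb E\,e^{\Gamma(Y)/2}\le\exp(CL^{m+1})$.

*Proof.* Lemma 3 gives $\log F_G(y+u)\le\log F_G(y)+\langle u,s_G(y)\rangle+L\|u\|^2$. Maximizing over $u$,
$$\Psi_G\le\log\frac{F_G}{f_0}+z_G,\qquad z_G=\frac{\|s_G-s_0\|^2}{4A_0}\le\frac14 .\tag{6}$$
In particular, $\Psi_G\le\log(4\kappa/f_0)$ everywhere.

For $H\in\mathcal N$, let $\widetilde\Psi_H$ equal $\Psi_H$ on $\mathcal B$ and $\log(4\kappa/f_0)$ off $\mathcal B$. By Lemma 5 and the restriction to $\|u\|\le1$,
$$\Gamma(Y)\le1+\max_{H\in\mathcal N}\sum_i\widetilde\Psi_H(Y_i).$$
The average of the densities of the $Y_i$ is $f_0$. Independence and the AM–GM inequality therefore give
$$\mathbb E\exp\Big\{\frac12\sum_i\widetilde\Psi_H(Y_i)\Big\}\le\Big(\int e^{\widetilde\Psi_H/2}f_0\Big)^n .$$

Off $\mathcal B$, we have $\|y\|\ge2R$, so $f_0(y)\le\kappa e^{-\|y\|^2/8}$. By (4), this region contributes at most $1/n$ to the integral.

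On $\mathcal B$, write $\mathsf H^2=\int_{\mathcal B}(\sqrt{F_H}-\sqrt{F_0})^2$. Using (6), $e^{z_H/2}\le1+z_H$, $f_0\le F_0$ and Lemma 4,
$$\int_{\mathcal B}e^{\Psi_H/2}f_0\le\int_{\mathcal B}\sqrt{F_HF_0}\,(1+z_H)\le\Big(1+\epsilon\kappa|\mathcal B|-\frac{\mathsf H^2}2\Big)+\frac14\Big(\mathsf H^2+\frac1n\Big).$$
The full integral is thus at most $1+\epsilon|\mathcal B|+2/n$. Consequently,
$$\mathbb Ee^{\Gamma(Y)/2}\le e^{1/2}\,|\mathcal N|\exp(n\epsilon|\mathcal B|+2).$$
This proves the lemma, because $n\epsilon\le3L$ and $|\mathcal B|\le CL^{m/2}$. ∎

We now return to $\mathbb R^p$ and prove the theorem. Let $V_0$ and $G_\mu$ be as in Appendix A.3. Put
$$f_\mu=G_\mu*\varphi,\qquad\ell_0=\sum_i\log f_\mu(X_i).$$
By Gaussian concentration, with probability at least $1-\delta/2$,
$$\max_i\|X_i\|\le\rho:=\sqrt p+C\sqrt L\qquad\text{and}\qquad\max_i\|P_{V_0}X_i\|\le C\sqrt L .\tag{7}$$

*Step 1: the likelihood of the moved data.* Let $\mathcal E$ be the set of $p\times m$ matrices with orthonormal columns whose first $d$ columns are a fixed orthonormal basis of $V_0$. For $E\in\mathcal E$, the rows of $XE$ are independent $\mathcal N_m(a_i,I_m)$ vectors. The means $a_i=E^\top\mu_i$ do not depend on $E$, so Lemma 6 applies to $\Gamma(XE)$ with the same function $\Gamma$ for every $E$.

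Take an $e^{-C'L}$-net of $\mathcal E$ in Frobenius norm, with log-cardinality at most $CpL$. For $C'$ large, (7) and the Lipschitz bound on $\Psi_G$ show that replacing $E$ by its nearest net point changes $\Gamma(XE)$ by at most $1$. Apply Markov's inequality at each net point and take a union bound. With probability at least $1-\delta$, both (7) and
$$\sup_{E\in\mathcal E}\Gamma(XE)\le C(L^{m+1}+pL)\le\Lambda:=C''pL^{3d+2}\tag{8}$$
hold. We work on this event from now on.

Take any contrast $W=\nu v^\top$, any $\lambda>0$, and any two pairs $(V_+,G_+)$ and $(V_-,G_-)$. Choose $E\in\mathcal E$ whose column space contains $V_+$, $V_-$ and $v$. This is possible by the choice of $m$. Put
$$\psi_i=(2\pi)^{-(p-m)/2}e^{-\|X_i-EE^\top X_i\|^2/2},\qquad u_i=\lambda\nu_iE^\top v,$$
and let $G'_\pm$ be the image of $G_\pm$ under $E^\top$. Factoring the Gaussian density gives
$$F_{V_\pm,G_\pm}(X_i\pm\lambda\nu_iv)\le\psi_iF_{G'_\pm}(E^\top X_i\pm u_i),\qquad f_\mu(X_i)=\psi_if_0(E^\top X_i).$$
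By the definition of $\Psi_G$,
$$\log\frac{F_{V_\pm,G_\pm}(X_i\pm\lambda\nu_iv)}{f_\mu(X_i)}\le\Psi_{G'_\pm}(E^\top X_i)\pm\langle u_i,s_0(E^\top X_i)\rangle+A\lambda^2\nu_i^2 .$$
Sum over $i$ and over both signs, so that the linear terms cancel. Using (8) and taking suprema over the two pairs,
$$\log\mathcal L_d(X+\lambda W)+\log\mathcal L_d(X-\lambda W)\le2\ell_0+2\Lambda+2A\lambda^2\|\nu\|^2 .\tag{9}$$

*Step 2: the marginal likelihood.* For $\vartheta\in V_0$ with $\|\vartheta\|\le R$, write $\varphi(X_i-\vartheta)=\varphi(X_i)e^z$, where $z=\langle X_i,\vartheta\rangle-\|\vartheta\|^2/2$. By (7), $|z|\le CL$. So $e^z$ is approximated with relative error at most $1/(2n)$ by a Taylor polynomial, which is a polynomial in $\vartheta$ of degree at most $C'L$.

By Carathéodory's theorem, some $G'=\sum_{j=1}^k\omega'_j\delta_{\vartheta'_j}$ has the same moments as $G_\mu$ up to that degree, with $k\le CL^d$ and atoms among the $\mu_i$. Thus $(G'*\varphi)(X_i)\ge(1-1/n)f_\mu(X_i)$ for all $i$.

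Consider the $k$-component mixtures that satisfy, for all $j$,
$$\omega_j\ge(1-1/n)\,\omega_j',\qquad\|\vartheta_j-\vartheta'_j\|\le\eta:=\frac1{n(\rho+R+1)} .$$
Each has likelihood at least $e^{-1}(1-1/n)^{2n}e^{\ell_0}$. The condition on the weights has prior probability $n^{-(k-1)}$. The condition on each atom has prior probability at least
$$(2\eta/\sqrt p)^p(2\pi)^{-p/2}e^{-(R+1)^2/2}\ge e^{-CpL}.$$
After enlarging the constant in $\Lambda$ if necessary, we obtain
$$\log q(X)\ge\ell_0-CpL^{d+1}\ge\ell_0-\Lambda .\tag{10}$$

*Step 3: the length.* By (3), (9) and (10), every rational $\lambda>0$ satisfies
$$U_\lambda-U_{-\lambda}\le(2A+1)\lambda\|\nu\|^2+\frac{4\Lambda+2\log(2/\alpha)}\lambda .$$
Taking the infimum over $\lambda$,
$$|I_{d,\alpha}(W)|\le2\|\nu\|\sqrt{(2A+1)\{4\Lambda+2\log(2/\alpha)\}} .$$
Since $A\le CL^5$, this is the first bound. The second follows from $\log(2/\delta)\le L$ and $(3d+7)/2\le2d+3$. ∎

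### A.5 Proof of Theorem 3

The matrices $X+\widetilde Z$ and $X-\widetilde Z$ are independent, each with mean $\mu$ and noise variance $2$. Given the first, $Q$ is noncentral chi-squared with $n'$ degrees of freedom and noncentrality $\zeta=\|\mu(I_p-P_{\widehat V})\|_F^2/2$. By Lemma 8.1 of Birgé (2001), for every $y>0$ each of the events
$$Q<n'+\zeta-2\sqrt{(n'+2\zeta)y},\qquad Q>n'+\zeta+2\sqrt{(n'+2\zeta)y}+2y\tag{11}$$
has probability at most $e^{-y}$.

(i) Let $\mu^0$ be a matrix of rank at most $d$ nearest to $\mu$, and let $r=\|\mu-\mu^0\|_F$. Then $r^2\le2\zeta$. Take $y=x$ in the first event of (11), and note that $2\sqrt{2\zeta x}\le\zeta/2+4x$. This gives $r^2\le2\zeta\le\hat r^2$ with probability at least $1-\alpha/2$.

Let $\mathcal A$ be the event that $\nu_t^\top\mu^0v_t\notin I_{d,\gamma(r)/N}(W_t)$ for some $t$. Theorem 1 gives $\mathbb P_{\mu^0}(\mathcal A)\le\gamma(r)$. The likelihood ratio $d\mathbb P_\mu/d\mathbb P_{\mu^0}$ has second moment $e^{r^2}$ under $\mathbb P_{\mu^0}$. By the Cauchy–Schwarz inequality,
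$$\mathbb P_\mu(\mathcal A)\le\{e^{r^2}\gamma(r)\}^{1/2}=\alpha/2 .$$
If $\hat r\ge r$, then $I_{d,\gamma(\hat r)/N}\supseteq I_{d,\gamma(r)/N}$ and $|\nu_t^\top(\mu-\mu^0)v_t|\le\hat r\|\nu_t\|$. So all the $I^*(W_t)$ cover on $\mathcal A^c\cap\{\hat r\ge r\}$.

(ii) Write $X+\widetilde Z=\mu+\sqrt2Z'$, with $Z'$ standard Gaussian. Its Gram matrix is $\mu^\top\mu+2nI_p+\Xi$, where
$$\Xi=\sqrt2\,(\mu^\top Z'+Z'^\top\mu)+2(Z'^\top Z'-nI_p).$$
Among projections of rank $d$, $P_{\widehat V}$ maximizes the trace against this Gram matrix. Comparing it with $P_{V_0}$ gives
$$2\zeta=\operatorname{tr}\{(P_{V_0}-P_{\widehat V})\mu^\top\mu\}\le\operatorname{tr}\{(P_{\widehat V}-P_{V_0})\Xi\}\le2d\,\|\Xi\|_{\mathrm{op}} .$$

With probability at least $1-2e^{-t^2/2}$, the square roots of all eigenvalues of $Z^\top Z$, for a $k\times p$ standard Gaussian matrix $Z$, lie within $\sqrt p+t$ of $\sqrt k$ (Davidson and Szarek, 2001). Apply this to $Z'$ and to its projection on the column space of $\mu$, and use $\|\mu\|_{\mathrm{op}}\le R\sqrt n$. We obtain $\|\Xi\|_{\mathrm{op}}\le CL(p+\sqrt{np})$ with probability at least $1-\delta/2$.

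The second event of (11), with $y=\log(2/\delta)$, then shows that $\hat r^2\le CL(p+\sqrt{np})$ with probability at least $1-\delta$. Finally, $\log\{2N/\gamma(\hat r)\}\le CL+\hat r^2$, and Theorem 2 holds simultaneously over all levels. The claim follows. ∎

### A.6 Proof of Corollary 1

On $\mathcal T$, we have $\theta(W_t)=0$ for $t\le n-K^*$. If all the intervals cover, none of these merges is rejected, so $\widehat K\le K^*$. This proves the first claim, and also the second when $K^*=1$.

If $K^*\ge2$, then on $\mathcal T$ merge $n-K^*+1$ joins two true clusters, and its contrast has $\|\nu\|^2\le2/n_{\min}$. With probability at least $1-\delta$, every pair of true clusters satisfies $\|(X-\mu)^\top\nu\|\le\|\nu\|(\sqrt p+2\sqrt L)$. Since $v$ is the direction of $X^\top\nu$,
$$\theta(W)\ge\|\mu^\top\nu\|-2\|(X-\mu)^\top\nu\|.$$
Under the separation condition, this exceeds the length bound of Theorem 2. An interval of that length containing $\theta(W)$ cannot contain $0$, so $\widehat K=K^*$. ∎

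### A.7 Proof of Theorem 4

Fix $\mu$ and $s$, and write $\theta=\theta(W_s)$ and $\nu=\nu_s$. Let $X^\perp$ be the projection of $X$ orthogonal to $W_s$, and let $\xi=(\hat\theta(W_s)-\theta)/\|\nu\|$. Given $X^\perp$, the event $\{S=s\}$ says that $\xi$ lies in an interval $D$. Let $Q_h$ denote $\mathcal N(h,1)$ truncated to $D$. This is the conditional law of $\xi$ under any mean whose target is $\theta+h\|\nu\|$.

Among such means, the expectation of $X^\perp$ is unrestricted. Exact coverage and the completeness of the Gaussian location family therefore imply that, for almost every $X^\perp$ with $|D|>0$ and all rational $h$,
$$Q_h\big(\theta+h\|\nu\|\notin J\big)=\alpha .\tag{12}$$

Let $a$ be the distance from $0$ to $D$. Under $Q_0$, the variable $|\xi|-a$ is stochastically dominated by a half-normal variable. Hence
$$Q_0\big(|\xi|>a+\sqrt{2\log(2/\alpha)}\big)\le\alpha .\tag{13}$$
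If $a=0$, this already gives the claimed bound.

Otherwise, assume by symmetry that $a$ is the left endpoint of $D$. Under $Q_0$, the density of $\xi-a$ is proportional to $e^{-au-u^2/2}$ on an interval starting at $0$. So $\xi-a$ is dominated by an exponential variable of rate $a$. Choose a rational $h\in[a/3,a/2]$. For $t\in D$,
$$\frac{dQ_0}{dQ_h}(t)=e^{-ht}\,\mathbb E_{Q_0}e^{h\xi}\le\mathbb E_{Q_0}e^{h(\xi-a)}\le\frac a{a-h}\le2 .$$
By (12), $J$ contains both $\theta$ and $\theta+h\|\nu\|$ with $Q_0$-probability at least $1-3\alpha$. On that event, $|J|\ge a\|\nu\|/3$. Combine this with (13), and average over $X^\perp$ and $s$. ∎

### A.8 Proof of Corollary 2

Ward's cost for merging $C$ and $C'$ is $(\bar X_C-\bar X_{C'})^2/(1/|C|+1/|C'|)$. We use two standard facts: successive merge costs are nondecreasing, and they add up to the total sum of squares. Let $\nu$ be the contrast of the upper cluster minus the lower cluster in the last merge.

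*The sections are intervals.* For cluster sizes $n_1,n_2,n_3$,
$$\sqrt{1/n_1+1/n_3}<\sqrt{1/n_1+1/n_2}+\sqrt{1/n_2+1/n_3}.$$
So among three clusters ordered on the line, the outer pair is never the cheapest. The clusters therefore remain contiguous. Adding a positive multiple of $\nu$ to the data preserves all costs within each of the last two clusters and increases all costs between them. It thus preserves every merge, and the sections in Theorem 4 are half-lines.

*The last split is nearly balanced.* With probability tending to one, the range $w$ of the data is at most $C\sqrt{\log n}$ and the total sum of squares is at least $n/2$. Let $c_k$ be the merge cost when $k+1$ clusters remain. Among the $k$ adjacent pairs, one has total size at most $6n/k$ and means at most $3w/k$ apart. Hence $c_k\le14nw^2/k^3$, and
$$\frac n2\le\sum_k\min\Big(c_1,\frac{14nw^2}{k^3}\Big)\le Cc_1^{2/3}(nw^2)^{1/3}.$$
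This gives $c_1\ge n/(Cw)$. Since also $c_1\le w^2/\|\nu\|^2$, we obtain $\|\nu\|^2\le C(\log n)^{3/2}/n$. Theorem 2 now yields the bound on $|I_{1,\alpha}|$.

*The bias does not vanish.* Put $Z_i=X_i-\mu_i$. Let $c$ be a point separating the last two clusters, and let $n_+$ and $n_-$ be their sizes. Then
$$\hat\theta-\theta=\frac1{n_+}\sum_iZ_i1\{X_i>c\}-\frac1{n_-}\sum_iZ_i1\{X_i\le c\}.$$
Symmetrization and Doob's inequality, with the terms ordered by $X_i$, show that uniformly in $c$:

- both $\sum_iZ_i1\{X_i>c\}$ and $-\sum_iZ_i1\{X_i\le c\}$ equal $\sum_i\varphi(c-\mu_i)+O_{\mathbb P}(\sqrt n)$;
- $n_+=\sum_i\{1-\Phi(c-\mu_i)\}+O_{\mathbb P}(\sqrt n)$, where $\Phi$ is the normal distribution function.

These errors are negligible, because $n_\pm\ge\|\nu\|^{-2}\gg\sqrt n$. If $c\ge0$, then $c-\mu_i\ge-R$, and the monotonicity of the normal hazard rate gives $\varphi(c-\mu_i)\ge\varphi(R)\{1-\Phi(c-\mu_i)\}$. The first term of $\hat\theta-\theta$ is then at least $\varphi(R)-o_{\mathbb P}(1)$, and the second contributes at least $-o_{\mathbb P}(1)$. The case $c<0$ is symmetric. Theorem 4 completes the proof. ∎

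### A.9 Proof of Proposition 1

Draw $\mu$ from a prior, draw $X$ from (1), and let $\mu'$ be an independent draw from the posterior given $X$. For a map $W(x,\mu)$, put $W'=W(X,\mu')=\nu'v'^\top$ and $J'=J(X,W')$.

The contrast $W'$ is the output of a randomized rule, so $J'$ contains $\nu'^\top\mu v'$ with probability at least $1-\alpha$. For each fixed $\mu$, the map $x\mapsto W(x,\mu)$ is also a rule, and $(X,\mu')$ has the law of $(X,\mu)$. So $J'$ contains $\nu'^\top\mu'v'$ with probability at least $1-\alpha$. Provided both rules belong to the allowed class,
$$\mathbb P\big(|J'|\ge|\nu'^\top(\mu'-\mu)v'|\big)\ge1-2\alpha .$$

(i) Let the $\mu_i$ be independent uniform signs, and let $W(x,\mu)=\mu/n$. The gap $1-\mu'^\top\mu/n$ converges in probability to $1-\mathbb E\tanh^2(X_1)>0$.

(ii) Let every $\mu_i$ equal $\vartheta\sim\mathcal N_p(0,I_p/n)$. The posterior is $\mathcal N_p(\bar X/2,I_p/(2n))$. Let $\nu=1_n/n$, and let $v$ be the direction of $\vartheta-\bar X/2$. Both rules are equivariant. The gap has the law of $|\chi_p-Z|/\sqrt{2n}$, with $Z$ standard normal. With probability tending to one, it exceeds $\|\nu\|\sqrt p/2$ and $\|\vartheta\|\le2$.

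In each case, a bound that holds on average over the prior holds for some $\mu$ of the stated kind. ∎

## Appendix B Extension: unknown covariance

Suppose that $X_i\sim\mathcal N_p(\mu_i,\Sigma)$, where $\Sigma\succeq I_p$ is otherwise unknown. Define
$$\theta_\Sigma(W)=\hat\theta(W)-\nu^\top(X-\mu)\Sigma^{-1}v .$$

**Proposition 2.** *For every $\mu$, every $\Sigma\succeq I_p$ and every equivariant rule, the intervals $I_{p,\alpha/N}(W_t)$ cover all the $\theta_\Sigma(W_t)$ with probability at least $1-\alpha$.*

*Proof.* Repeat Appendix A.3 with $\Theta=\mathbb R^p$, using the $\mathcal N_p(0,\Sigma)$ density $\varphi_\Sigma$ in place of $\varphi$ in $\pi_\vartheta$ and $h_i$. Since $v^\top\Sigma^{-1}v\le1$,
$$\prod_ih_i(\mu_i)\ge\exp\big\{\lambda(\theta_\Sigma(W)-\hat\theta(W))-\lambda^2\|\nu\|^2/2\big\}.$$
We have $\varphi_\Sigma\le\varphi(0)$, and $G_\mu*\varphi_\Sigma=G*\varphi$ for $G=G_\mu*\mathcal N_p(0,\Sigma-I_p)$. The denominator in Lemma 2 is therefore again at most $\mathcal L_p(X+\lambda W)$. The rest of the proof is unchanged. ∎

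If $\Sigma=\sigma^2I_p$, then $\theta=\hat\theta+\sigma^2(\theta_\Sigma-\hat\theta)$. When we know only that $1\le\sigma\le\bar\sigma$, a valid confidence set for $\theta(W)$ is thus
$$\big\{\hat\theta(W)+s\,(\theta_0-\hat\theta(W)):\ \theta_0\in I_{p,\alpha/N}(W),\ 1\le s\le\bar\sigma^2\big\}.$$
This set need not shrink to a point. That reflects the model: with unrestricted means, pure noise of variance $\sigma^2$ has the same law as unit noise around means drawn from $\mathcal N_p(0,(\sigma^2-1)I_p)$.
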